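\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the continuum limit for thin films]{A short proof of the discrete-to-continuum limit for epitaxially strained crystalline films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kreutz and Piovano that identifies the $\Gamma$-limit of a lattice model for a crystalline film on a mismatched substrate. Both the discrete and the limiting surface energy are expressed through the pointwise variations of two functions of one variable, obtained by tilting the film profile. The lower bound for the surface energy then reduces to the triangle inequality, and the upper bound to taking convex envelopes on short intervals. The elastic energy requires only an interior estimate, which is proved directly. No semicontinuity, relaxation, or rigidity theorem is quoted in the proof of the main theorem. Some normalizations and the lateral boundary condition in the original statement are also corrected.
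\end{abstract}

\maketitle

\section{Introduction}

In this paper the passage from atoms to a continuum for epitaxially strained films, established by Kreutz and Piovano in \cite[Theorem 4.1]{KP}, is derived by elementary means. In their model film and substrate atoms occupy the sites of a triangular lattice of spacing $\eps$ that lie below a profile $h$, and they are moved by an orientation-preserving deformation $y$. The energy
\[
E_\eps=E^S_\eps+E^{el}_\eps
\]
is the sum of a weighted count of missing bonds and of the energy of nearest-neighbor springs. The film has prescribed volume, and its springs have rest length $\eps(1+\delta_\eps)$, with $\eps^{-1/2}\delta_\eps\to\delta\in\R$. As $\eps\to0$ the deformation becomes rigid and the rescaled displacement stores a linear elastic energy. The limiting surface energy is anisotropic, counts vertical cuts twice, and distinguishes wetting from dewetting.

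Continuum energies of this form were obtained by relaxation in \cite{BC,FFLM,DP}, and in higher dimension in \cite{ChS,CF}. Without free surfaces, linear elasticity was derived from nonlinear elasticity in \cite{DNP} and from lattice energies in \cite{BSV,S}, by means of the rigidity estimate of \cite{FJM}. A linearization result for continuum models with free surfaces and a curvature regularization is given in \cite{FKZ}. For the lattice model considered here, the only earlier proof we know is that of \cite{KP}.

That proof uses Go\l\k{a}b's theorem, the rigidity estimate, a truncation of the displacement gradients, and a semicontinuity theorem from \cite{KhP} for sets with cracks. Its upper bound starts from the Yosida transform of $h$, whose energy is estimated by a geometric case analysis. It continues with a nonlinear volume correction, Korn's inequality, a reduction to polygonal profiles, and two further volume corrections.

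The present proof rests on three observations.

First, the surface energy is one-dimensional. Apart from a constant and a term for the exposed substrate, it is a multiple of
\[
P(h)=\Var\big(h(t)+t/\sqrt3\big)+\Var\big(h(t)-t/\sqrt3\big),
\]
where $\Var$ is the \emph{pointwise} variation. The discrete energy is exactly the same expression, computed on the partition given by the lattice columns (Lemma \ref{lem:surface}). Cuts need no separate treatment, and the lower bound is the triangle inequality.

Second, replace $h$ by its convex envelope on each interval of a fine partition. This operation commutes with tilting and preserves end values and minima, so it does not increase $P$ (Lemma \ref{lem:convex}). The new profile is continuous, its tilts have finitely many monotone pieces, and its zero set is a finite union of intervals. It can therefore be rounded directly to the lattice (Lemma \ref{lem:round}).

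Third, the displacement has to be controlled only away from the free boundary. In the lower bound, an identity for triangles shows that $y$ is almost holomorphic, which gives interior $H^1$ bounds. In the upper bound, a small vertical stretch makes the displacement $H^1$ on a neighborhood of the approximating body.

Several ingredients are borrowed. The model and the limit are those of \cite{KP}. Pointwise variation is used for film profiles in \cite{FFLM}, and counting bonds column by column is customary for solid-on-solid models. Lemma \ref{lem:cell} is an explicit form of the cell estimates in \cite{BSV,S,KP}. Lemma \ref{lem:rigid} is a special case of the theorem of \cite{FJM}, and we claim no novelty for it: splitting off a harmonic part is the first step in \cite{FJM}, and the logarithm of the conformal part of the gradient is used for planar rigidity by Corica and Spadaro \cite{CoS}. Vertical shifts and rescalings of films are also standard, cf.\ \cite{BC,ChS,CF,FFLM}. What we believe to be new is the treatment of the free surface by tilted variations and piecewise convex envelopes.

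No assumption is added on the parameters, the profiles, or the displacements. However, the formulas printed in \cite{KP} need some corrections, which are listed and justified in Remark \ref{rem:compare}. One of them, at the lateral boundary, can be made in two ways, and we prove both resulting statements. All comparisons refer to the preprint version of \cite{KP}.

Section \ref{sec:setting} describes the two models and rewrites their surface energies. Section \ref{sec:compact} contains the consequences of an energy bound. In Section \ref{sec:asymptotic} the main theorem is stated, and the lower and upper bounds are proved.

\section{The mathematical setting}\label{sec:setting}

Recall that $E_\eps$ \emph{$\Gamma$-converges} to $E$ if $\liminf E_\eps(z_\eps)\ge E(z)$ whenever $z_\eps\to z$, and if every $z$ is the limit of a sequence with $\limsup E_\eps(z_\eps)\le E(z)$.

We fix a period $L>0$, a substrate depth $D>0$, and constants $\gamma_f,\gamma_s,K_f,K_s>0$. The functions $(\gamma,K,\chi)$ on $\R^2$ are equal to $(\gamma_f,K_f,1)$ on $\{x_2>0\}$ and to $(\gamma_s,K_s,0)$ on $\{x_2\le0\}$. \emph{Periodic} means $L$-periodic in the horizontal variable. We set
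\[
\mu:=\frac1{\sqrt3},\qquad a:=\frac{\sqrt3}{2}\eps,\qquad N:=\frac La,\qquad t_i:=\Big(i+\frac12\Big)a\quad(i\in\Z),
\]
so that $\mu a=\eps/2$. As in \cite{KP}, $\eps$ tends to $0$ through values for which $N$ is an even integer, and
\begin{equation}\label{eq:mismatch}
\eps^{-1/2}\delta_\eps\to\delta\in\R .
\end{equation}
All statements are meant for small $\eps$, and $c,C$ denote positive constants independent of $\eps$.

The set $AP$ of \emph{admissible profiles} consists of the periodic lower semicontinuous functions $h:\R\to[0,\infty)$ whose pointwise variation $\Var h:=\Var(h;[0,L])$ is finite. For $h\in AP$ we consider the open sets
\[
\tO_h:=\{x\in\R^2:-D<x_2<h(x_1)\},\qquad \Omega_h:=\tO_h\cap\{0<x_1<L\}.
\]
We write $\|h\|_1:=\int_0^L|h|$, and $d(h,g)$ for the Hausdorff distance between the epigraphs of $h$ and $g$.

\subsection{The discrete model}\mbox{}

\medskip
\textbf{Reference lattice.} The \emph{sites} are the points $(t_i,\eps(j+i/2))$, $i,j\in\Z$, and those with abscissa $t_i$ form the $i$-th \emph{column}. Neighboring sites differ by $\pm\eps\xi_k$, where
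\[
\xi_1=(0,1),\qquad \xi_2=\tfrac12(\sqrt3,1),\qquad \xi_3=\tfrac12(\sqrt3,-1).
\]

\textbf{Discrete profiles.} A profile $h\in AP$ is \emph{discrete} if it is constant on each interval $(ia,(i+1)a)$, with value $h(t_i)\in\eps(\Z+\frac{i+1}2)$, and takes the smaller adjacent value at each point $ia$. The sites in $\tO_h$ are the \emph{atoms}. Thus the top atom of column $i$ is at height $h(t_i)-\eps/2$. Atoms with $x_2>0$ belong to the film and the others to the substrate. A column without film atoms is \emph{bare}. We fix numbers $V_\eps\to V>0$, each of which is the volume $\|h\|_1$ of some discrete profile.

\medskip
\textbf{Discrete triples.} A \emph{discrete triple} $(y,u,h)$ consists of a discrete profile $h$, a periodic map $u$ from the atoms to $\R^2$, and a deformation
\begin{equation}\label{eq:yu}
y(x)=Rx+b+\sqrt\eps\,u(x),\qquad R\in SO(2),\ b\in\R^2 .
\end{equation}
We extend $y$ and $u$ affinely to each lattice triangle whose vertices are atoms, and by zero elsewhere. We require $\det\nabla y\ge0$ on these triangles.

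\medskip
\textbf{The discrete energy.} Let $\mathcal N(x)$ be the set of atoms at distance $\eps$ from $x$. With $x$ running over the atoms in $\Omega_h$, we set
\begin{align*}
E^S_\eps(h)&:=\eps\sum_x\gamma(x)\big(6-\#\mathcal N(x)\big),\\
E^{el}_\eps(y,h)&:=\eps\sum_x\sum_{x'\in\mathcal N(x)}\frac{K(x)}2\Big(\frac{|y(x')-y(x)|}{\eps}-1-\delta_\eps\chi(x)\Big)^2 .
\end{align*}

\textbf{The configurational space.} Let $X$ be the set of triples $(y,u,h)$ with $h\in AP$ and $y,u\in L^2_{\rm loc}(\Omega_h;\R^2)$. We put $E_\eps:=E^S_\eps+E^{el}_\eps$ on discrete triples with $\|h\|_1=V_\eps$, and $E_\eps:=+\infty$ on the rest of $X$.

\begin{definition}\label{def:conv}
We write $(y_\eps,u_\eps,h_\eps)\to(y,u,h)$ in $X$ if $d(h_\eps,h)\to0$, and $y_\eps\to y$ and $u_\eps\to u$ in $L^2_{\rm loc}(\Omega_h;\R^2)$.
\end{definition}

Since epigraphs are closed, $d(h_\eps,h)\to0$ implies that every compact subset of $\tO_h$ eventually lies in $\tO_{h_\eps}$, and that for every $t$
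\begin{equation}\label{eq:epi}
\begin{aligned}
&\liminf h_\eps(t^\eps)\ge h(t)&&\text{for every sequence }t^\eps\to t,\\
&\lim h_\eps(t^\eps)= h(t)&&\text{for some sequence }t^\eps\to t .
\end{aligned}
\end{equation}

\subsection{The limiting model}
Let $X_c$ be the set of $(y,u,h)\in X$ such that $y=Rx+b$ with $R\in SO(2)$, $b\in\R^2$, and the periodic extension of $u$ belongs to $H^1_{\rm loc}(\tO_h;\R^2)$. Writing $e(v):=\frac12(\nabla v+\nabla v^T)$, we define on $X_c$
\[
E^{el}(y,u,h):=\int_{\Omega_h}W\big(x,e(R^Tu)\big)\dd x .
\]
Here, for a symmetric matrix $A$ and $A':=A-\delta\chi(x)\mathrm{Id}$,
\begin{equation}\label{eq:W}
W(x,A):=2\mu K(x)\sum_{k=1}^3(\xi_k\cdot A'\xi_k)^2=\frac{\sqrt3}4K(x)\big(2|A'|^2+(\operatorname{tr}A')^2\big).
\end{equation}

Let $\Gamma_h:=\partial\tO_h\cap([0,L)\times[0,\infty))$, let $\nu$ be its unit normal, and let $\Gamma_h^s$ be the set of its points at which $\tO_h$ has density $s$. The surface tension and the surface energy are
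\[
\varphi(\nu):=\frac2{\sqrt3}\sum_{k=1}^3|\xi_k\cdot\nu|=2\mu|\nu_2|+|\nu_1+\mu\nu_2|+|\nu_1-\mu\nu_2|
\]
and, with $c_0:=4\mu L\gamma_s$,
\begin{equation}\label{eq:ES}
\begin{split}
E^S(h):=c_0&+\gamma_f\int_{\Gamma_h^{1/2}\cap\{x_2>0\}}\varphi(\nu)\dd\mathcal H^1+2\gamma_f\int_{\Gamma_h^{1}}\varphi(\nu)\dd\mathcal H^1\\
&+\min\{\gamma_s,\gamma_f\}\int_{\Gamma_h^{1/2}\cap\{x_2=0\}}\varphi(\nu)\dd\mathcal H^1 .
\end{split}
\end{equation}
We put $E:=E^{el}+E^S$ on the triples in $X_c$ with $\|h\|_1=V$, and $E:=+\infty$ on the rest of $X$.

\begin{remark}[Comparison with \cite{KP}]\label{rem:compare}
The definitions above differ from the printed ones in four points.

(a) The factor $\sqrt3/4$ in \eqref{eq:W} is printed as $8/\sqrt3$. To check it, take $\delta_\eps=0$, $R=\mathrm{Id}$, and $u(x)=x$. An interior atom then has energy $3K\eps^2$ and occupies the area $\sqrt3\eps^2/2$, so the density is $2\sqrt3K$.

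(b) The strain $e(R^Tu)-\delta\chi\,\mathrm{Id}$ is printed as $e(u)-\delta\chi\,e(y)$. The two agree for $R=\mathrm{Id}$. The form used here is then forced, because $E_\eps$ is unchanged when $y$ and $u$ are rotated together.

(c) The energy $E^S_\eps$ also counts the bonds missing at the bottom of the substrate, and at a jump or cut located at $x_1=0$. For this reason we include the constant $c_0$, and we take boundaries and Hausdorff distances for the periodic sets. In the open strip $\{0<x_1<L\}$ the distance would not determine $h(0)$.

(d) In \cite{KP} the limit displacement has equal lateral traces. For finite energy this is our condition, by Korn's inequality. However, a bond across the lateral boundary is modeled there by a long spring from the first column to the last, and these two choices are incompatible. Indeed, over a flat profile the rotation $y_\eps$ by the angle $\sqrt\eps$ has bounded energy in the spring model, while $\eps^{-1/2}(y_\eps-x)$ tends to the non-periodic map $(-x_2,x_1)$. One can either make the discrete displacement periodic, as we did above, or keep the springs and weaken the lateral condition in the limit. These are Theorems \ref{thm:main} and \ref{thm:springs}, respectively.
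\end{remark}

We now reduce both surface energies to one dimension. For $h\in AP$ let $h_\pm(t):=h(t)\pm\mu t$ and
\[
P(h):=\Var h_++\Var h_-,\qquad Z(h):=4\mu\,|\{h=0\}\cap[0,L]| .
\]
For a discrete profile with $n_0$ bare even columns and $n_1$ bare odd columns per period, let
\[
P_\eps(h):=\sum_\pm\sum_{i=0}^{N-1}|h_\pm(t_{i+1})-h_\pm(t_i)|,\qquad Z_\eps(h):=\eps(n_0+3n_1).
\]

\begin{lemma}\label{lem:surface}
Let $c_1:=c_0+2\mu L\gamma_f$. For discrete and for admissible profiles, respectively,
\begin{align}
E^S_\eps(h)&=c_1+\gamma_fP_\eps(h)-(\gamma_f-\gamma_s)Z_\eps(h),\label{eq:Sd}\\
E^S(h)&=c_1+\gamma_fP(h)-(\gamma_f-\gamma_s)^+Z(h).\label{eq:Sc}
\end{align}
\end{lemma}

\begin{proof}
We count the pairs of neighboring sites of which exactly one is an atom. Note that $\eps N=2\mu L$. At the bottom there are $N$ vertical and $N$ oblique pairs, which contribute $c_0$. At the top there are $N$ vertical pairs. An oblique pair $(t_i,z)$, $(t_{i+1},z\mp\eps/2)$ is counted at the top if and only if $z$ lies between $h(t_i)$ and $h(t_{i+1})\pm\eps/2$. This happens for exactly $|h_\pm(t_{i+1})-h_\pm(t_i)|/\eps$ sites $(t_i,z)$. Giving all top pairs the weight $\eps\gamma_f$, we obtain the total $c_1+\gamma_fP_\eps(h)$.

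The weight must be changed to $\eps\gamma_s$ when the atom is in the substrate. The vacant site is then the lowest vacant site above a bare column. It is $(t_i,\eps)$ for $i$ even, with one substrate neighbor, and $(t_i,\eps/2)$ for $i$ odd, with three. This proves \eqref{eq:Sd}.

For $h\in AP$ let $\underline h(t)\le\overline h(t)$ be the two one-sided limits at $t$, in increasing order. Then $h\le\underline h$, and $\Gamma_h$ consists of the cuts $\{h\le x_2<\underline h\}$ and of the complete graph $\{\underline h\le x_2\le\overline h\}$. The density of $\tO_h$ is $1$ on the cuts. It is $1/2$ at $\mathcal H^1$-a.e.\ point of the complete graph, because the complete graph of a $BV$ function agrees with the reduced boundary of its subgraph up to an $\mathcal H^1$-null set \cite[4.5.9]{F}.

Follow the graph from $(0,h(0))$ to $(L,h(L))$, moving vertically from $h(t-)$ to $h(t)$ and then to $h(t+)$ at each discontinuity. This gives a rectifiable curve $\omega$, which we parametrize by arc length. Modulo the period, and up to countably many points, it covers the cuts twice and the complete graph once. Hence the three integrals in \eqref{eq:ES}, with weights $1,2,1$, add up to
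\[
\int\varphi(\dot\omega^\perp)=\int\big(2\mu|\dot\omega_1|+|\dot\omega_2+\mu\dot\omega_1|+|\dot\omega_2-\mu\dot\omega_1|\big)=2\mu L+P(h).
\]
The third integral equals $Z(h)$, since $\varphi(0,1)=4\mu$. This proves \eqref{eq:Sc}.
\end{proof}

\section{Compactness}\label{sec:compact}

In this section we show that along a convergent sequence with bounded energy the displacements are weakly compact in $H^1_{\rm loc}$, and the constraints pass to the limit. We identify $\R^2$ with $\C$, so that $\nabla y\,z=(\partial y)z+(\bar\partial y)\bar z$.

\begin{lemma}\label{lem:cell}
Let $Fz=pz+q\bar z$ with $\det F\ge0$, and let $\ell_k:=|F\xi_k|$. Then
\[
|q|+\big||p|-1\big|\le C\sum_{k=1}^3|\ell_k-1| .
\]
\end{lemma}

\begin{proof}
Since $\det F=|p|^2-|q|^2$, we have $|q|\le|p|$ and $\ell_k\le2|p|$. From $\ell_k^2=|p|^2+|q|^2+2\operatorname{Re}(p\bar q\xi_k^2)$ and $\sum_k\xi_k^2=\sum_k\xi_k^4=0$ we get
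\[
3p\bar q=\sum_k(\ell_k^2-\ell_1^2)\,\bar\xi_k^{\,2}.
\]
Hence $3|q|\le4\sum_k|\ell_k-\ell_1|$, which is trivially true also for $p=0$. Finally, $||p|-\ell_1|\le|q|$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $B'\Subset B$ be concentric discs, and let $y_\eps\in H^1(B;\C)$ satisfy
\[
\|\bar\partial y_\eps\|_{L^2(B)}+\big\||\partial y_\eps|-1\big\|_{L^2(B)}\le C\sqrt\eps .
\]
Then there are constants $p_\eps\in\C$ such that $\|\partial y_\eps-p_\eps\|_{L^2(B')}\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $q_\eps$ be $\bar\partial y_\eps$ extended by zero. The Fourier symbols of $\partial$ and $\bar\partial$ have the same modulus, so there is $r_\eps\in L^2(\C)$ with $\bar\partial r_\eps=\partial q_\eps$ and $\|r_\eps\|_{L^2}=\|q_\eps\|_{L^2}\le C\sqrt\eps$. By Weyl's lemma $f_\eps:=\partial y_\eps-r_\eps$ is holomorphic in $B$, and $\||f_\eps|-1\|_{L^2(B)}\le C\sqrt\eps$.

By Cauchy's estimates the $f_\eps$ are locally equi-Lipschitz, so $|f_\eps|\to1$ locally uniformly. On an intermediate disc, $\log|f_\eps|$ is therefore harmonic, with $L^2$ norm at most $C\sqrt\eps$. The interior gradient estimate for harmonic functions gives $|f_\eps'|=|f_\eps|\,|\nabla\log|f_\eps||\le C\sqrt\eps$ on $B'$. Take for $p_\eps$ the value of $f_\eps$ at the center.
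\end{proof}

Consider now a sequence with
\begin{equation}\label{eq:seq}
(y_\eps,u_\eps,h_\eps)\to(y,u,h)\text{ in }X,\qquad E_\eps(y_\eps,u_\eps,h_\eps)\le C .
\end{equation}
Let $R_\eps,b_\eps$ be as in \eqref{eq:yu}, and define the rescaled elongations
\[
\sigma_k^\eps:=\eps^{-1/2}\big(|\nabla y_\eps\,\xi_k|-1\big),\qquad k=1,2,3.
\]
Assign half of the energy of each bond to each adjacent triangle $T$ of atoms, and note that $|T|=\sqrt3\eps^2/4$. By \eqref{eq:mismatch}, $T$ receives at least $\int_T(c\sum_k(\sigma^\eps_k)^2-C)\dd x$. Hence
\begin{equation}\label{eq:sigma}
\sigma^\eps_k\text{ is bounded in }L^2_{\rm loc}(\tO_h).
\end{equation}
If the vertices of $T$ belong to the same material, $T$ receives exactly $\frac12K\eps^2\sum_k(\sigma_k^\eps-\eps^{-1/2}\delta_\eps\chi)^2$. Hence, for every open $U\Subset\Omega_h\setminus\{x_2=0\}$,
\begin{equation}\label{eq:bulk}
E^{el}_\eps(y_\eps,h_\eps)\ge\int_U2\mu K\sum_k\big(\sigma_k^\eps-\eps^{-1/2}\delta_\eps\chi\big)^2\dd x .
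\end{equation}

\begin{proposition}[Compactness]\label{prop:compact}
If \eqref{eq:seq} holds, then $(y,u,h)\in X_c$ and $\|h\|_1=V$. Moreover, $R_\eps\to R=\nabla y$ and $u_\eps\rightharpoonup u$ in $H^1_{\rm loc}(\tO_h;\R^2)$.
\end{proposition}

\begin{proof}
Since $Z_\eps\le3\eps N\le C$, formula \eqref{eq:Sd} gives $2\Var h_\eps\le P_\eps(h_\eps)\le C$. If $d(h_\eps,h)<r$, then for every $t$
\[
|h_\eps(t)-h(t)|\le r+\Var(h;[t-r,t+r])+\Var(h_\eps;[t-r,t+r]).
\]
Integrating, we get $\|h_\eps-h\|_1\le r(L+2\Var h+2\Var h_\eps)$. So $\|h\|_1=\lim V_\eps=V$.

Next, $R_\eps x+b_\eps=y_\eps-\sqrt\eps u_\eps\to y$ in $L^2_{\rm loc}(\Omega_h)$. Hence $y=Rx+b$ with $R=\lim R_\eps\in SO(2)$.

Finally, let $B'\Subset B\Subset\tO_h$ be concentric discs. By \eqref{eq:sigma} and Lemma \ref{lem:cell}, Lemma \ref{lem:rigid} applies. By \eqref{eq:yu} and Poincar\'e's inequality there are maps $A_\eps(z)=\alpha_\eps z+\beta_\eps$, with $\alpha_\eps,\beta_\eps\in\C$, such that
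\begin{equation}\label{eq:affine}
\|u_\eps-A_\eps\|_{H^1(B')}\le C .
\end{equation}
The disc $B'$ contains a closed disc that avoids the lines $\{x_1\in L\Z\}$, and there $u_\eps$ is bounded in $L^2$ by \eqref{eq:seq} and periodicity. So $\alpha_\eps$ and $\beta_\eps$ are bounded, and $u_\eps$ is bounded in $H^1(B')$. Every weak limit point coincides a.e.\ with the periodic extension of $u$, which concludes the proof.
\end{proof}

\begin{remark}
The precompactness of sequences with bounded energy (cf.\ \cite[Proposition 3.4]{KP}) is not needed below, but it follows from the same estimates. The $h_\eps$ have bounded mean and variation. By Blaschke's theorem a subsequence of their epigraphs converges to the epigraph of some $h$, and $\Var h<\infty$ by Step 1 of Proposition \ref{prop:liminf}. Since $\tO_h$ is connected, chains of overlapping discs show that one sequence $A_\eps$ serves in \eqref{eq:affine} for all discs. Comparing $B'$ with its translate by one period shows that $\alpha_\eps$ is bounded. So $u_\eps-\beta_\eps$ is bounded in $H^1_{\rm loc}(\tO_h)$, and a subsequence converges in $X$ after translating $y_\eps$ and $u_\eps$.
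\end{remark}

\section{Asymptotic Analysis}\label{sec:asymptotic}

We can now state the theorem of Kreutz and Piovano and give its proof.

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{eq:mismatch} and $V_\eps\to V>0$. Then $E$ is the $\Gamma$-limit of $E_\eps$ for the convergence of Definition \ref{def:conv}.
\end{theorem}

\begin{proof}
The two inequalities are Propositions \ref{prop:liminf} and \ref{prop:limsup}.
\end{proof}

\subsection{Lower Bound}
For the linearization we use that, for $|\xi|=1$ and \emph{every} $w\in\R^2$,
\begin{equation}\label{eq:taylor}
0\le|\xi+w|-1-\xi\cdot w\le\tfrac12|w|^2 .
\end{equation}
This is a restatement of $\xi\cdot(\xi+w)\le|\xi+w|\le\frac12(1+|\xi+w|^2)$.

\begin{proposition}[$\Gamma$-$\liminf$ inequality]\label{prop:liminf}
If $(y_\eps,u_\eps,h_\eps)\to(y,u,h)$ in $X$, then $\liminf E_\eps(y_\eps,u_\eps,h_\eps)\ge E(y,u,h)$.
\end{proposition}

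\begin{proof}
We may assume that the lower limit is finite and, passing to a subsequence that attains it, that \eqref{eq:seq} holds. By Proposition \ref{prop:compact}, $(y,u,h)\in X_c$ and $\|h\|_1=V$.

\emph{Step 1: $\liminf P_\eps(h_\eps)\ge P(h)$.} Fix a partition $0=\tau_0<\dots<\tau_m=L$. By \eqref{eq:epi} there are $\tau_j^\eps\to\tau_j$ with $h_\eps(\tau^\eps_j)\to h(\tau_j)$ and $\tau_m^\eps=\tau_0^\eps+L$. Moving these points by at most $a/2$, without changing the value of $h_\eps$, we may take them among the $t_i$. The triangle inequality and periodicity give
\[
P_\eps(h_\eps)\ge\sum_\pm\sum_{j=1}^m\big|(h_\eps)_\pm(\tau_j^\eps)-(h_\eps)_\pm(\tau_{j-1}^\eps)\big|\longrightarrow\sum_\pm\sum_{j=1}^m|h_\pm(\tau_j)-h_\pm(\tau_{j-1})| .
\]
The supremum of the right-hand side over all partitions is $P(h)$.

\emph{Step 2: $\limsup Z_\eps(h_\eps)\le Z(h)$.} Divide $[0,L]$ into intervals of length $2a$, and let $J_\eps$ be the union of those containing a bare column. Each of them contributes at most $4\eps=4\mu\cdot2a$, so $Z_\eps(h_\eps)\le4\mu|J_\eps|$. If $h(t)>0$, then $t\notin J_\eps$ for small $\eps$ by \eqref{eq:epi}. The claim follows from Fatou's lemma.

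Since $Z_\eps\ge0$, Steps 1 and 2 and Lemma \ref{lem:surface} give $\liminf E^S_\eps(h_\eps)\ge E^S(h)$ for either sign of $\gamma_f-\gamma_s$.

\emph{Step 3: the elastic energy.} Let $U\Subset\Omega_h\setminus\{x_2=0\}$ be open. Then $v_\eps:=R_\eps^Tu_\eps\rightharpoonup v:=R^Tu$ in $H^1(U)$. By \eqref{eq:taylor},
\[
|\sigma_k^\eps-\xi_k\cdot\nabla v_\eps\,\xi_k|\le\tfrac12\sqrt\eps\,|\nabla v_\eps|^2\to0\quad\text{in }L^1(U).
\]
Together with \eqref{eq:sigma}, this shows that $\sigma_k^\eps\rightharpoonup\xi_k\cdot e(v)\xi_k$ in $L^2(U)$. From \eqref{eq:bulk} and the weak lower semicontinuity of the norm we obtain
\[
\liminf E_\eps^{el}(y_\eps,h_\eps)\ge\int_UW(x,e(v))\dd x .
\]
It remains to let $U$ increase to $\Omega_h\setminus\{x_2=0\}$.
\end{proof}

\subsection{Upper Bound}
We call $g\in AP$ \emph{piecewise convex} if it is continuous and, for some $n$, convex on each interval $[jL/n,(j+1)L/n]$. We first approximate a general profile by piecewise convex ones, and then round these to the lattice.

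\begin{lemma}\label{lem:convex}
Let $h\in AP$ with $\|h\|_1=V$. There are piecewise convex profiles $g_n$ with $\|g_n\|_1=V$ such that $g_n\le h+o(1)$ uniformly, $d(g_n,h)\to0$, $\|g_n-h\|_1\to0$, and $\limsup E^S(g_n)\le E^S(h)$.
\end{lemma}

\begin{proof}
On each interval $I=[\alpha,\beta]=[jL/n,(j+1)L/n]$ let $f_n$ be the largest convex function below $h$. Since $h$ is nonnegative and lower semicontinuous, for every $\eta>0$ a sufficiently steep line through $(\alpha,h(\alpha)-\eta)$ lies below $h$ on $I$, and likewise at $\beta$. Together with convexity, this shows that $f_n$ is continuous on $I$ and equals $h$ at $\alpha$ and $\beta$. So $f_n$ is piecewise convex. From $\min_Ih\le f_n\le h$ on $I$ we get
\[
d(f_n,h)\le\frac Ln,\qquad\|f_n-h\|_1\le\frac Ln\Var h,\qquad Z(f_n)\ge Z(h).
\]
The function $(f_n)_\pm$ is the convex envelope of $h_\pm$ on $I$, so the two have the same minimum. Therefore
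\[
\Var\big((f_n)_\pm;I\big)=h_\pm(\alpha)+h_\pm(\beta)-2\min_Ih_\pm\le\Var(h_\pm;I),
\]
and summing gives $P(f_n)\le P(h)$.

Set $g_n:=\lambda_nf_n$ with $\lambda_n:=V/\|f_n\|_1$, so that $1\le\lambda_n\to1$. As $h$ is bounded, $g_n-f_n\to0$ uniformly. Moreover $Z(g_n)=Z(f_n)$ and
\[
P(g_n)\le P(f_n)+2(\lambda_n-1)\Var f_n\le\lambda_nP(f_n).
\]
We conclude by \eqref{eq:Sc}.
\end{proof}

\begin{lemma}\label{lem:round}
Let $g$ be piecewise convex with $\|g\|_1=V$. There are discrete profiles $h_\eps$ with $\|h_\eps\|_1=V_\eps$ such that $h_\eps\to g$ uniformly and $\limsup E^S_\eps(h_\eps)\le E^S(g)$.
\end{lemma}

\begin{proof}
Let $\kappa:=0$ if $\gamma_f>\gamma_s$, and $\kappa:=1$ otherwise. Let $\hat h_\eps$ be the discrete profile whose atoms are the sites with $-D<x_2\le g(x_1)+\kappa\eps$. Then $\hat h_\eps\to g$ uniformly and, for both signs,
\[
\hat h_\eps(t_i)\pm\frac{i\eps}2=\eps\Big\lfloor\frac1\eps\Big(g(t_i)\pm\frac{i\eps}2\Big)\Big\rfloor+\Big(\kappa+\frac12\Big)\eps .
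\]
Thus, up to additive constants, the sequence $(\hat h_\eps)_\pm(t_i)$ is obtained by rounding the sequence $g_\pm(t_i)$. By convexity the latter splits, for $0\le i\le N$, into a number of monotone runs that is bounded independently of $\eps$. Rounding keeps each run monotone, so it changes its variation by at most $\eps$. Hence
\[
P_\eps(\hat h_\eps)\le P(g)+C\eps .
\]
If $\kappa=1$, no column is bare and $Z_\eps(\hat h_\eps)=0$. If $\kappa=0$, all columns in $\{g=0\}$ are bare. By convexity this set consists of finitely many intervals and points per period, so $Z_\eps(\hat h_\eps)\ge Z(g)-C\eps$. In both cases Lemma \ref{lem:surface} gives $E^S_\eps(\hat h_\eps)\le E^S(g)+C\eps$.

To adjust the volume, note that $V_\eps-\|\hat h_\eps\|_1=Ma\eps$ for an integer $M=o(\eps^{-2})$. Fix a closed interval of positive length in $(0,L)$ on which $g>0$. It contains $m\ge c/\eps$ columns. Write $M=qm+r$ with integers $q$ and $0\le r<m$, so that $q\eps\to0$. Define $h_\eps$ by adding $(q+1)\eps$ to the height of the first $r$ of these columns and $q\eps$ to the remaining ones. Then $\|h_\eps\|_1=V_\eps$, and $h_\eps-\hat h_\eps$ tends to zero uniformly and in variation. So $P_\eps$ changes by $o(1)$. None of these columns is or becomes bare, so $Z_\eps$ does not change.
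\end{proof}

\begin{proposition}[$\Gamma$-$\limsup$ inequality]\label{prop:limsup}
Every $(y,u,h)\in X$ is the limit of a sequence with $\limsup E_\eps(y_\eps,u_\eps,h_\eps)\le E(y,u,h)$.
\end{proposition}

\begin{proof}
We may assume that $E(y,u,h)<\infty$. Write $y=Rx+b$ and $v:=R^Tu$. By \eqref{eq:W} the strain $G:=e(v)$, extended by zero outside $\tO_h$, belongs to $L^2((0,L)\times\R)$. Fix $\eta>0$ and an open set $U\Subset\Omega_h$.

\emph{Step 1: smoothing.} For $\theta\in(0,1)$ let $\rho:=(1-\theta)D/2$ and
\[
\Phi(x):=(x_1,\theta x_2-\rho),\qquad\Lambda:=\operatorname{diag}(1,\theta),\qquad v_\theta:=\Lambda\,(v\circ\Phi).
\]
The map $v_\theta$ is periodic and of class $H^1_{\rm loc}$ on the open set
\[
O_\theta:=\Phi^{-1}(\tO_h)\supset\{-D\le x_2\le h(x_1)+\rho\},
\]
and there its strain is $G_\theta:=\Lambda(G\circ\Phi)\Lambda$. By the continuity of translations and dilations in $L^2$, as $\theta\to1$ we have $v_\theta\to v$ in $L^2(U)$ and $G_\theta\to G$ in $L^2((0,L)\times\R)$. Fix $\theta$ such that
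\[
\|v_\theta-v\|_{L^2(U)}<\eta,\qquad\int_{\Omega_h}W(x,G_\theta)\dd x+E^S(h)<E(y,u,h)+\eta .
\]
Let $g=g_n$ be given by Lemma \ref{lem:convex}. For large $n$ the second inequality holds with $\Omega_g$ and $E^S(g)$ on the left. Moreover $d(g,h)<\eta$, $U\Subset\Omega_g$, and $g\le h+\rho$. Since $g$ is continuous, the closure of $\Omega_g$ is then a compact subset of $O_\theta$. Cutting off and mollifying $v_\theta$, we obtain a smooth periodic map $w:\R^2\to\R^2$ with
\begin{equation}\label{eq:smooth}
\|w-v\|_{L^2(U)}<\eta,\qquad\int_{\Omega_g}W(x,e(w))\dd x+E^S(g)<E(y,u,h)+\eta .
\end{equation}

\emph{Step 2: discretization.} Let $h_\eps$ be given by Lemma \ref{lem:round}. On its atoms set $u_\eps:=Rw$ and $y_\eps:=Rx+b+\sqrt\eps u_\eps$. Since $\nabla y_\eps=R+O(\sqrt\eps)$, this is a discrete triple. By \eqref{eq:taylor} and \eqref{eq:mismatch}, uniformly over all atoms $x$ and $x'=x\pm\eps\xi_k$,
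\[
\frac{|y_\eps(x')-y_\eps(x)|}\eps-1-\delta_\eps\chi(x)=\sqrt\eps\,\big(\xi_k\cdot e(w)(x)\xi_k-\delta\chi(x)+o(1)\big).
\]
So the atom $x$ contributes at most $a\eps\,(W(x,e(w)(x))+o(1))$ to $E_\eps^{el}$. Here $a\eps$ is the area per site, the integrand is bounded and continuous off $\{x_2=0\}$, and $h_\eps\to g$ uniformly. The Riemann sums therefore converge to $\int_{\Omega_g}W(x,e(w))\dd x$. By Lemma \ref{lem:round} and \eqref{eq:smooth}, for all small $\eps$ each of the quantities
\[
E_\eps(y_\eps,u_\eps,h_\eps)-E(y,u,h),\quad d(h_\eps,h),\quad\|u_\eps-u\|_{L^2(U)},\quad\|y_\eps-y\|_{L^2(U)}
\]
is less than $\eta$. A diagonal argument with $\eta\downarrow0$ and $U\uparrow\Omega_h$ concludes the proof.
\end{proof}

\subsection{Lateral Springs}
The proof of Theorem \ref{thm:main} is complete. We finally treat the other alternative of Remark \ref{rem:compare}(d), in which the discrete energy is kept as printed in \cite{KP}.

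In that energy, which we call $E^*_\eps$, the maps $y$ and $u$ are defined only on the atoms in $\Omega_h$. Orientation is imposed on the triangles formed by these atoms. A bond across the lateral boundary is represented by two atoms $x,x'$ in the extreme columns of $\Omega_h$, and its term in the elastic energy is
\[
\eps\frac{K(x)}2\Big(\frac{|y(x)-y(x')|}\eps-r_\eps(x)\Big)^2,\qquad r_\eps(x)=\frac{|x-x'|}{\eps}+O(\sqrt\eps).
\]
The rest lengths $r_1$ and $r_2(\lambda_\eps)$ of \cite{KP} have this form, by \eqref{eq:mismatch}.

Only in this subsection, we use two classical facts on a rectangle $Q$. By Korn's inequality, a map $v\in H^1_{\rm loc}(Q;\R^2)$ with $e(v)\in L^2(Q)$ belongs to $H^1(Q;\R^2)$. By \cite[Theorem 3.1]{FJM}, for $y\in H^1(Q;\R^2)$,
\begin{equation}\label{eq:FJM}
\min_{R\in SO(2)}\|\nabla y-R\|_{L^2(Q)}\le C\|\operatorname{dist}(\nabla y,SO(2))\|_{L^2(Q)},
\end{equation}
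where $C$ depends only on the shape of $Q$.

Write $[v]:=v(L,\cdot)-v(0,\cdot)$. Let $E^*$ be defined as $E$, but with the condition on $u$ in $X_c$ replaced by the following one on $v=R^Tu$:
\[
v\in H^1_{\rm loc}(\Omega_h;\R^2),\qquad e(v)\in L^2(\Omega_h),\qquad[v_1]=0\ \text{ a.e.\ on }(-D,h(0)).
\]
The traces exist by Korn's inequality. Thus the springs allow the two lateral sides to slide.

\begin{theorem}\label{thm:springs}
Under the assumptions of Theorem \ref{thm:main}, $E^*$ is the $\Gamma$-limit of $E^*_\eps$.
\end{theorem}

\begin{proof}
The arguments for the surface energy, and for the elastic energy inside $\Omega_h$, are unchanged. Let $v_\eps:=R_\eps^Tu_\eps$. A spring with $x$ in the last column and $x'$ in the first has deformed length $|\zeta+\sqrt\eps j_\eps|$, where
\[
\zeta:=x-x'=(L-a,\pm\eps/2),\qquad j_\eps:=v_\eps(x)-v_\eps(x').
\]

For the lower bound it remains to show that $[v_1]=0$. Fix intervals $I\Subset I'\Subset(-D,h(0))$ and a small $s>0$. Consider the rectangle $(a/2,a/2+s)\times I'$ and its mirror image in $\{x_1=L/2\}$. Arguing as in Proposition \ref{prop:compact}, with \eqref{eq:FJM} in place of Lemma \ref{lem:rigid}, we find that $v_\eps$ is bounded in $H^1$ on both. By the compactness of the trace, $v_\eps(L-a/2,\cdot)-v_\eps(a/2,\cdot)\to[v]$ in $L^2(I')$.

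Keep only the springs with $\zeta_2=\eps/2$, and regard $j_\eps$ as a step function of the height. It differs from this difference of traces by at most $C\eps|\nabla v_\eps|$, evaluated on adjacent triangles, hence by $O(\sqrt\eps)$ in $L^2(I)$. So $j_\eps\to[v]$ in $L^2(I)$. The energy bound gives $\||\zeta+\sqrt\eps j_\eps|-|\zeta|\|_{L^2(I)}\le C\eps$, and then \eqref{eq:taylor} gives $\|\zeta\cdot j_\eps\|_{L^1(I)}\le C\sqrt\eps$. Hence $[v_1]=0$ on $I$.

For the upper bound we follow Proposition \ref{prop:limsup}. After the cut-off, $v_\theta$ belongs to $H^1((0,L)\times\R)$ by Korn's inequality, and its first component has equal lateral traces. Approximating the two components separately, we obtain \eqref{eq:smooth} with $w$ smooth on the closed strip and $[w_1]=0$. In Step 2 we take $u_\eps:=Rv_\eps$, where
\[
v_\eps(x):=w(x)-\sqrt\eps\,\frac{x_1}{2L^2}\,\big([w_2](x_2)\big)^2\,(1,0).
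\]
The correction does not affect the estimate for the ordinary bonds. For the springs,
\[
j_\eps=\Big(-\sqrt\eps\,\frac{[w_2]^2}{2L},\,[w_2]\Big)+O(\eps),\qquad\text{so that}\qquad|\zeta+\sqrt\eps j_\eps|^2=|\zeta|^2+O(\eps^{3/2}).
\]
Each of the $O(1/\eps)$ springs thus has energy $O(\eps^2)$, and their total contribution vanishes.
\end{proof}

\end{document}
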